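\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\chio}{\chi_o}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\un}{\mathsf{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The oriented chromatic number of random regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\vec{\mathcal G}(n,d)$ and $\vec{\mathcal G}(n,p=d/n)$ be the random $d$-regular graph and the binomial random graph with their edges oriented at random. Gunderson and Nir showed that in both models the oriented chromatic number asymptotically almost surely lies between $2^{d/2}$ and $O(e^{d/2})$.

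We close this gap. For every sufficiently large $d$, the oriented chromatic number of $\vec{\mathcal G}(n,d)$ is asymptotically almost surely equal to $\lceil 2^{d/2}+(d+1)/2\rceil$. In the binomial model it is $2^{d/2}+(\frac14+o(1))(4/e)^{d/2}$, where $o(1)$ tends to zero as $d$ grows. Both bounds are proved by studying colourings in which no single vertex can move to a smaller colour.
\end{abstract}

{\small KEYWORDS: random regular graph, oriented colouring, second moment method}

\section{Introduction}

For a tournament $T$, a \emph{$T$-colouring} of an oriented graph $\vec G$ is a map $V(\vec G)\to V(T)$ that sends arcs to arcs. It is an \emph{oriented $k$-colouring} if $T$ has $k$ vertices, and the least $k$ for which one exists is the \emph{oriented chromatic number} $\chio(\vec G)$. These colourings go back to Courcelle~\cite{Co94}.

Kostochka, Sopena and Zhu~\cite{KSZ97} proved that $\chio(\vec G)\le 2d^22^d$ when $\vec G$ has maximum degree $d$, and that some oriented graphs of maximum degree $d$ need $2^{d/2}$ colours. Later work has improved the upper bound only by a constant factor in general; see Clow and Stacho~\cite{CS} and the recent account of Clow~\cite{Cl26}.

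Much more is known about the ordinary chromatic number of sparse random graphs. Achlioptas and Naor~\cite{AN05} confined that of $\mathcal G(n,d/n)$ to two explicit values. For the random $d$-regular graph, the work of Achlioptas and Moore~\cite{AM04} and of Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW10} gives two values, and Coja-Oghlan, Efthymiou and Hetterich~\cite{CEH} narrowed this to one for most large $d$.

Gunderson and Nir~\cite{GN} took up the oriented problem in the models $\vec{\mathcal G}(n,p=\frac dn)$ and $\vec{\mathcal G}(n,d)$, where each edge of the binomial or the random regular graph is oriented by an independent fair coin. They proved that in both models, asymptotically almost surely (a.a.s.),
\[
2^{d/2}<\chio\le 4e^{d/2}+4d+15 .
\]
Their upper bound comes from a second moment calculation for colourings by doubly regular tournaments, followed by a recolouring step that doubles the number of colours. To our knowledge these are the best previous bounds for large $d$.

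\textbf{Our contribution.} For large $d$ we determine the oriented chromatic number exactly in the regular model, and to second order in the binomial model.

\begin{theorem}\label{thm:reg}
For every sufficiently large integer $d$, a.a.s.\ (as $n\to\infty$ with $dn$ even)
\[
\chio(\vec{\mathcal G}(n,d))=\Bigl\lceil 2^{d/2}+\frac{d+1}{2}\Bigr\rceil .
\]
\end{theorem}

\begin{theorem}\label{thm:bin}
For every sufficiently large real $d$, a.a.s.
\[
\Bigl|\chio(\vec{\mathcal G}(n,p=\tfrac dn))-2^{d/2}-\tfrac14(4/e)^{d/2}\Bigr|\le d^{-1/3}(4/e)^{d/2}.
\]
\end{theorem}

Both theorems improve the lower bound of~\cite{GN} as well as the upper bound. They also give the order of growth over the whole range.

\begin{corollary}\label{cor:all}
There is an absolute constant $C$ such that, in either model and for every fixed $d$, a.a.s.\ $\chio\le C2^{d/2}$.
\end{corollary}

We prove the two theorems together. In the \emph{regular case} let $(\theta_j)_{j\ge0}$ be the point mass at $d$, and in the \emph{Poisson case} let $\theta_j=e^{-d}d^j/j!$. Call a sequence of degree sequences $\bd=(d_v)_{v\in[n]}$ \emph{admissible} if
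\begin{itemize}
\item $N=\sum_v d_v$ is even, and every $d_v$ is in the support of $\theta$;
\item the number $n_j$ of vertices of degree $j$ satisfies $n_j/n\to\theta_j$;
\item $n^{-1}\sum_v e^{td_v}$ is bounded for each fixed $t$.
\end{itemize}
The configuration model $\vec{\mathcal C}(\bd)$ gives $d_v$ half-edges to each vertex $v$, matches the half-edges uniformly at random~\cite{Bo80}, and orients the resulting edges at random.

Throughout, $K=2^{d/2}$ and $k$ is an integer with $K\le k\le 2K$. Call a degree $j$ \emph{active} if $\theta_j>0$ and $d/2+\log^2d\le j\le d$. Set
\[
\lambda_j=k2^{-j},\qquad
\kappa=\frac12\sum_{j\text{ active}}\theta_j\lambda_j,\qquad
\Sigma_k=\log k+\frac d2\log\frac{k-1}{2k},
\]
and let $\eps=2^{-d/100}$ in the regular case and $\eps=d^{-1/3}$ in the Poisson case. The first moment bound of~\cite{GN} excludes oriented $k$-colourings when $\Sigma_k<0$. We show that the actual threshold is at $\Sigma_k\approx\kappa$.

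\begin{proposition}\label{prop:main}
Let $d$ be sufficiently large and let $\bd$ be admissible.
\begin{enumerate}[(a)]
\item If $\Sigma_k\le(1-\eps)\kappa$, then a.a.s.\ $\vec{\mathcal C}(\bd)$ has no oriented $k$-colouring.
\item If $\Sigma_k\ge(1+\eps)\kappa$, then a.a.s.\ either $\vec{\mathcal C}(\bd)$ has an oriented $k$-colouring or its underlying multigraph is not simple.
\end{enumerate}
\end{proposition}

\textbf{Outline of the argument.} If a graph has a $T$-colouring, then it has one in which no single vertex can move to a smaller colour. We show that for every tournament this requirement costs at least about $\kappa$ in entropy per vertex, which gives part (a). For part (b) we construct a tournament where the cost is about $\kappa$, and weight the colourings so that nearly every vertex of active degree meets the requirement. The weights remove the clusters of nearby colourings that would otherwise inflate the second moment.

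Counting locally extremal solutions is a known first moment device, used by Kirousis, Kranakis, Krizanc and Stamatiou~\cite{KKKS} for satisfiability and by Achlioptas and Molloy~\cite{AMo99} for colouring. Second moment arguments for representatives of clusters appear in~\cite{CP16,DSS16}. We express the second moment as an entropy inequality for couplings, as in Backhausz, Bordenave and Szegedy~\cite{BBS}. Its middle range rests on the inequality $1+\alpha^2\le2^\alpha$ for $\alpha\in[0,1]$, which also governs the large-domain constraint problems of Xu and Li~\cite{XL00}. We finish with the small subgraph conditioning method of Robinson and Wormald~\cite{RW94}, whose use for this problem was suggested in~\cite{GN}.

Section~\ref{sec:tour} constructs the tournament and the weights, and Section~\ref{sec:opt} proves the entropy inequality. Parts (a) and (b) of Proposition~\ref{prop:main} are proved in Sections~\ref{sec:lb} and~\ref{sec:ub}. We deduce the main theorems in Section~\ref{sec:main} and discuss what remains open in Section~\ref{sec:disc}.

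\textbf{Notation and conventions.} In statements involving $n$, asymptotic notation refers to $n\to\infty$ with $d$ and $k$ fixed. Elsewhere it refers to $d\to\infty$, with absolute implied constants. We always assume that $d$ is large. Logarithms are natural unless a base is shown. We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and Kullback--Leibler divergence, and set $\phi(t)=(1+t)\log(1+t)-t$.

Sums over $j$ run over the support of $\theta$. Set
\[
\hat\theta_j=\frac{j\theta_j}d,\qquad \hat d=\sum_j(j-1)\hat\theta_j\in\{d-1,d\},\qquad
\lambda_*=\max_{j\text{ active}}\lambda_j,\qquad \eta=\lambda_*^{1/40},\qquad \xi=k^{-1/3}.
\]
In the regular case $\kappa=k2^{-d-1}$. In the Poisson case, by the Berry--Esseen theorem,
\begin{equation}\label{eq:kappa}
\theta_j\lambda_j=ke^{-d/2}\,\pr[\Po(d/2)=j],\qquad
\kappa=\bigl(\tfrac14+O(d^{-1/2}\log^2d)\bigr)ke^{-d/2}.
\end{equation}
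In both cases $d^c\eta=o(\eps)$ for every fixed $c$, and
\begin{equation}\label{eq:sizes}
\eta\ge k^{-1/40},\qquad \frac1{2k}\le\kappa\le\lambda_*,\qquad \kappa=O(k^{-0.44}),\qquad \sum_{j>3d}\theta_j(j/d)^2\le k^{-3}.
\end{equation}

Let $\Gamma$ be a finite loopless graph. A \emph{star of degree $j$} in $\Gamma$ is a tuple $S=(x;y_1,\dots,y_j)$ in which each \emph{leaf} $y_i$ is adjacent to the \emph{centre} $x$. A \emph{profile} $\gamma=(\gamma_j)$ consists of a law $\gamma_j$ on stars of degree $j$ for each $j$, invariant under permuting the leaves, such that the \emph{edge law}
\[
\gamma_e=\sum_j\hat\theta_j\,\mathrm{Law}_{\gamma_j}(x,y_1)
\]
is symmetric. Subscripts $j$ and $e$ on $H$ and $I$ refer to $\gamma_j$ and $\gamma_e$.

A \emph{star assignment} gives each vertex $v$ of the configuration a star $S_v$ of degree $d_v$. The $i$th half-edge at $v$ then has \emph{type} $(x,y_i)$, and $z_{xy}$ denotes the number of half-edges of type $(x,y)$. The assignment comes from a homomorphism of the underlying multigraph to $\Gamma$ exactly when type $(x,y)$ is always matched with type $(y,x)$. This requires $z$ to be symmetric, and then has probability
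\begin{equation}\label{eq:match}
\frac{\prod_{\{x,y\}\in E(\Gamma)}z_{xy}!}{(N-1)!!}=\exp\Bigl(-\frac N2H(z/N)+O(\log n)\Bigr).
\end{equation}

Admissibility gives $\max_v d_v=o(\log n)$. So only $n^{o(1)}$ different stars can occur, and star assignments have only $e^{o(n)}$ different empirical distributions. Any sequence of empirical distributions with symmetric $z$ has a subsequence that converges for each degree. Averaging the limit over permutations of the leaves gives a \emph{limit profile}, whose edge law is the limit of $z/N$. The averaging does not decrease entropy, and does not increase the divergence from a permutation-invariant law.

For a tournament on $[k]$, let $M$ be its signed adjacency matrix: $M_{xy}=1=-M_{yx}$ if $x\to y$, and $M_{xx}=0$. A star in the complete graph on $[k]$ has \emph{signs} $s_i=M_{xy_i}$. It is \emph{minimal} if there is no $x'<x$ with $M_{x'y_i}=s_i$ for all $i$. For a profile on this complete graph, put
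\[
\Sigma(\gamma)=\sum_j\theta_jH(\gamma_j)-\frac d2H(\gamma_e)-\frac d2\log2 .
\]

\section{Properties of a Quasirandom Tournament}\label{sec:tour}

\subsection{The tournament}

An exact result needs a suitable tournament of every large order. Ours is nearly regular, quasirandom, and far from having any nontrivial symmetry. Write $\fix(\tau)$ for the number of fixed points of a permutation $\tau$.

\begin{lemma}\label{lem:tour}
For every large $k$ there is a tournament $T$ on $[k]$ such that
\begin{enumerate}[(i)]
\item the row sums $r_x=\sum_yM_{xy}$ satisfy $|r_x|\le3$;
\item $|\sum_yM_{xy}M_{x'y}|\le k^{3/5}$ whenever $x\ne x'$;
\item $\|M\|=O(\sqrt k)$;
\item $\sum_{x,y}M_{xy}M_{\tau(x)\tau'(y)}\le\fix(\tau)\fix(\tau')+k^{8/5}$ for all permutations $\tau,\tau'$ of $[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the triples of distinct elements of $[k]$ whose sum is $0$ modulo $k$. Every pair lies in at most one triple, and every vertex lies in at most three pairs that no triple covers. Orient the uncovered pairs arbitrarily. Orient each triple as one of its two directed triangles, independently and uniformly. Then (i) holds.

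The sum in (ii) has expectation $O(1)$ and depends on $O(k)$ triples, each of which affects it by $O(1)$. By the bounded differences inequality and a union bound, (ii) fails with probability at most $k^2e^{-\Omega(k^{1/5})}$.

For unit vectors $a,b$, the contribution of the triples to $a^TMb$ is a sum of independent random signs. The squares of its coefficients add up to at most $6\sum_{x,y}a_x^2b_y^2=6$. Hoeffding's inequality and a union bound over a $\frac14$-net of the sphere, of size at most $9^k$, give (iii) with probability tending to one. The uncovered pairs add at most $3$ to the norm.

A term in (iv) has expectation zero unless its two pairs are both uncovered or lie in a common triple. In the latter case, if $\tau(x)\ne x$ then $x$ determines the triple, leaving two choices for $y$. The same applies if $\tau'(y)\ne y$. So the sum has expectation at most $\fix(\tau)\fix(\tau')+O(k)$. It depends on $O(k^2)$ triples, each affecting it by $O(1)$. Hence (iv) fails with probability at most $(k!)^2e^{-\Omega(k^{6/5})}$.
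\end{proof}

Fix this tournament, except in Section~\ref{sec:lb}. Let $\pi$ be the law on ordered pairs of distinct colours given by
\[
\pi(x,y)\ \propto\ 1-M_{xy}(r_x-r_y)/k .
\]
It is symmetric, and $\pi(x,y)=(1+O(1/k))k^{-2}$. From now on $p$ denotes its marginal. Put
\[
P(x,y)=\pi(x,y)/p(x),\qquad P_0(x,y)=P(x,y)-p(y),\qquad Q(x,y)=P(x,y)M_{xy}.
\]
Since $\sum_yr_y=0$, we have $\sum_yM_{xy}\pi(x,y)\propto r_x-\frac1k\sum_y(r_x-r_y)=0$. Thus if $y$ has law $P(x,\cdot)$, then $M_{xy}$ is a uniform sign. By (i) and (ii), for $x'\ne x$ and any signs $s,s'$,
\begin{equation}\label{eq:agree}
0<\pr[M_{x'y}=s'\mid M_{xy}=s]\le\tfrac12+\xi .
\end{equation}

On $L^2(p)$ the operator $P_0$ is self-adjoint, $Q$ is skew-adjoint, and both annihilate constants. The entries of $P_0$ are $O(k^{-2})$ off the diagonal and $O(k^{-1})$ on it, and the entries of $Q-M/k$ are $O(k^{-2})$. Therefore
\begin{equation}\label{eq:norms}
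\|P_0\|=O(1/k),\qquad \|Q\|=O(k^{-1/2}),\qquad \|R\|=O(1/k),\quad\text{where } R=P_0\otimes P_0+Q\otimes Q .
\end{equation}

As in~\cite{GN}, let $T^{\otimes2}$ be the graph on $[k]^2$ in which $(x,x')$ and $(y,y')$ are adjacent when $M_{xy}=M_{x'y'}\ne0$. Its ordered edges carry the symmetric law
\[
\pi^{(2)}((x,x'),(y,y'))=\pi(x,y)\pi(x',y')(1+M_{xy}M_{x'y'}),
\]
with marginal $p\otimes p$ and transition operator $P^{(2)}=P\otimes P+Q\otimes Q$. For a coupling $A=(1+f)\,p\otimes p$ of $p$ with itself, define
\[
q(A)=\langle1+f,P^{(2)}(1+f)\rangle-1=\langle f,Rf\rangle .
\]
Here inner products and norms are taken with respect to $p\otimes p$. The second equality holds because $f$ has mean zero in each variable.

\begin{lemma}\label{lem:q}
Let $A=(1+f)\,p\otimes p$ be a coupling of $p$ with itself.
\begin{enumerate}[(i)]
\item If $f=f'+f''$, then $|q(A)|=O\bigl(\|f'\|_1^2+\|f'\|_1\|f''\|_2+\|f''\|_2^2/k\bigr)$.
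\item If $\alpha=\sum_xA(x,x)$, then $q(A)\le\alpha^2+\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $R$ with respect to $p\otimes p$ is $O(1)$ pointwise. Use this for the terms of $\langle f,Rf\rangle$ that involve $f'$, and use~\eqref{eq:norms} for the remaining term. This proves (i).

For (ii), the estimate on $\pi$ gives
\[
q(A)\le\sum_{x,x',y,y'}A(x,x')A(y,y')M_{xy}M_{x'y'}+O(1/k).
\]
Changing $A$ by $O(1/k)$ in $\ell_1$ makes its marginals uniform: scale it down until both marginals are at most $1/k$, then add the normalized product of the deficits. By Birkhoff's theorem, $k$ times the new matrix is a convex combination of permutation matrices. Expanding bilinearly and applying Lemma~\ref{lem:tour}(iv) bounds the sum by $\alpha^2+O(k^{-2/5})$.
\end{proof}

\subsection{Weights on stars}

The \emph{Markov law} of $\pi$ on stars of degree $j$ is $\nu^0_j(S)=p(x)\prod_iP(x,y_i)$. Under this law the signs are independent and uniform, and are independent of the centre. We now remove almost all of the mass from the non-minimal stars, without changing the joint law of the centre, the signs and any two leaves. Put $\delta=d^3\lambda_*$.

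\begin{lemma}\label{lem:nu}
There are laws $\nu_j=w_j\nu_j^0$, invariant under permuting the leaves, with $0<w_j\le1+\delta$ and with $w_j=1$ for inactive $j$, such that
\begin{enumerate}[(i)]
\item $\ex_{\nu_j^0}[w_j\mid x,s_1,\dots,s_j,(y_i)_{i\in L}]=1$ whenever $|L|\le2$;
\item for active $j$, the non-minimal stars have $\nu_j$-measure at most $2\delta\lambda_j$;
\item the profile $\nu=(\nu_j)$ satisfies $\Sigma(\nu)\ge\Sigma_k-(1+O(\eta))\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be active, and let $g$ be the indicator of the non-minimal stars. Condition $\nu_j^0$ on the centre $x$ and all the signs. The leaves are then independent. By~\eqref{eq:agree} and a union bound over $x'<x$,
\begin{equation}\label{eq:g}
\ex[g\mid x,s_1,\dots,s_j,(y_i)_{i\in L}]\le(x-1)(\tfrac12+\xi)^{j-|L|}.
\end{equation}
In this conditional space, let $\tilde g$ be the orthogonal projection of $g$ onto the span of the functions of at most two leaves. By the Hoeffding decomposition, $\tilde g$ is a signed sum of $O(j^2)$ expectations of the form~\eqref{eq:g} with $|L|\le2$. Hence $|\tilde g|=O(d^2\lambda_j)$. With $\delta_j=d^3\lambda_j$, define
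\[
w_j=(1-\delta_j)(1-g+\tilde g)+\delta_j .
\]
Then (i) holds. On minimal stars $|w_j-1|\le\delta_j$, and on the others $0<w_j\le2\delta_j$. By~\eqref{eq:g} we have $\ex_{\nu_j^0}g\le(1+O(d\xi))\lambda_j/2$. This gives (ii), and also
\[
D(\nu_j\|\nu_j^0)=\ex_{\nu_j^0}\phi(w_j-1)\le\ex_{\nu_j^0}g+\delta_j^2\le(1+O(\eta))\lambda_j/2 .
\]

By (i), $H(\nu_j)=H(\nu_j^0)-D(\nu_j\|\nu_j^0)$. Also $H(p)=\log k-O(k^{-2})$ and $H(\pi)=\log(k(k-1))-O(k^{-2})$. Therefore
\[
\Sigma(\nu^0)=(1-d)H(p)+\tfrac d2H(\pi)-\tfrac d2\log2=\Sigma_k+O(d/k^2),
\]
and (iii) follows from~\eqref{eq:sizes}.
\end{proof}

A star in $T^{\otimes2}$ is a pair $(S,S')$ of stars with the same signs. Define
\[
\nu_j^{(2)}(S,S')=2^j\nu_j(S)\nu_j(S').
\]
This law has density $w_j(S)w_j(S')\le1+3\delta$ with respect to the Markov law of $\pi^{(2)}$. Under both laws, $S$ and $S'$ are independent given the signs. So by Lemma~\ref{lem:nu}(i) the two laws agree on the centre together with any two leaves.

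\section{Optimization Over Couplings}\label{sec:opt}

The following inequality controls the exponential order of the second moment.

\begin{proposition}\label{prop:opt}
Suppose that $\Sigma_k\ge(1+\eps)\kappa$. Let $\gamma$ be a profile on $T^{\otimes2}$ in which each $\gamma_j$ is a coupling of $\nu_j$ with itself. If $\gamma_e\ne\pi^{(2)}$, then
\[
F(\gamma):=\sum_j\theta_jD(\gamma_j\|\nu_j^{(2)})-\frac d2D(\gamma_e\|\pi^{(2)})>0 .
\]
\end{proposition}

Fix such a profile. Let $A_j$ be the law of the pair of centres $(x,x')$ under $\gamma_j$, and let $A=\sum_j\hat\theta_jA_j$ be the marginal of $\gamma_e$. We measure the distance from the diagonal by
\[
t_j=A_j(x\ne x'),\qquad \bar t=\sum_j\theta_jt_j,\qquad t=\sum_j\hat\theta_jt_j .
\]
Proposition~\ref{prop:opt} is the combination of Lemmas~\ref{lem:bulk} and~\ref{lem:diag} below. Both use the next lemma, which says that our weights change the usual superadditivity of divergence only by a small relative error.

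\begin{lemma}\label{lem:tensor}
Let $\mu^0=\prod_i\mu_i$ be a product law on a finite set. Let $\mu\le(1+3\delta)\mu^0$ be a law with the same marginals $\mu_i$. Then every law $\sigma$, with marginals $\sigma_i$, satisfies
\[
D(\sigma\|\mu)\ge(1-\eta)\sum_iD(\sigma_i\|\mu_i).
\]
\end{lemma}

\begin{proof}
Put $c=1/(1+3\delta)$ and write $\mu^0=c\mu+(1-c)\mu'$. Then $\mu'$ is a law with marginals $\mu_i$. Joint convexity of divergence, followed by superadditivity relative to a product law, gives
\[
D(\sigma\|\mu)\ge D(c\sigma+(1-c)\mu'\,\|\,\mu^0)\ge\sum_iD(c\sigma_i+(1-c)\mu_i\,\|\,\mu_i).
\]
It therefore suffices to show that $\phi(ca)\ge(1-\eta)\phi(a)$ for $a\ge-1$. We have
\[
\phi(a)=a^2\int_0^1\frac{1-u}{1+ua}\,du .
\]
If $a\ge0$, replacing $a$ by $ca$ does not decrease the integral. If $a<0$, the integral is at least $\frac12$, and it decreases by at most $(1-c)\int_0^1(1-cu)^{-1}du=O(\delta\log(1/\delta))$. Since $\delta\log(1/\delta)=o(\eta)$, the claim follows.
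\end{proof}

\subsection{Away from the diagonal}

\begin{lemma}\label{lem:bulk}
If $\bar t\ge d^{-5}$ and $\gamma_e\ne\pi^{(2)}$, then $F(\gamma)>0$.
\end{lemma}

\begin{proof}
Put
\[
a_j=D(A_j\|p\otimes p),\qquad \bar a=\sum_j\theta_ja_j,\qquad a=D(A\|p\otimes p),\qquad b=D(\gamma_e\|\pi^{(2)})-a .
\]
Let $b_j$ be the conditional divergence, under $\gamma_j$, of the first leaf given the centre from the kernel $P^{(2)}$. The chain rule and Lemma~\ref{lem:tensor} give $D(\gamma_j\|\nu_j^{(2)})\ge a_j+(1-\eta)jb_j$. Joint convexity gives $\sum_j\hat\theta_jb_j\ge b$. Hence
\begin{equation}\label{eq:F1}
F(\gamma)\ge\bar a+(\tfrac d2-\eta d)b-\tfrac d2a .
\end{equation}

Write $A=(1+f)\,p\otimes p$. Both marginals of $\gamma_e$ equal $A$, so Jensen's inequality gives
\[
b-a=\ex_{\gamma_e}\log\frac{\gamma_e(X,Y)}{\pi^{(2)}(X,Y)(1+f(X))(1+f(Y))}\ge-\log(1+q(A)).
\]
With $q_+=\max\{q(A),0\}$, it follows that
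\begin{equation}\label{eq:F2}
F(\gamma)\ge\bar a-\eta da-\tfrac d2\log(1+q_+).
\end{equation}

We next bound $a$ and $q_+$ in terms of $\bar a$. Write $A_j=(1+f_j)\,p\otimes p$, so that $-1\le f_j\le2k$. On this interval $\phi(u)$ is at least a constant times $\min\{|u|,u^2\}$, and at most $O(d)$ times this minimum. Thus
\[
\|f_j\one_{f_j>1}\|_1=O(a_j),\qquad \|f_j\one_{f_j\le1}\|_2^2=O(a_j),\qquad \|f_j\|_2^2=O(ka_j).
\]
Let $f'=\sum_{j\le3d}\hat\theta_jf_j\one_{f_j>1}$ and $f''=f-f'$. For $j\le3d$ we have $\hat\theta_j\le3\theta_j$. For the terms with $j>3d$ use the Cauchy--Schwarz inequality and~\eqref{eq:sizes}. This gives $\|f'\|_1=O(\bar a)$ and $\|f''\|_2^2=O(\bar a)$. Since $\min\{|f|,f^2\}\le2|f'|+4(f'')^2$, we get $a=O(d\bar a)$. Together with~\eqref{eq:F2} and Lemma~\ref{lem:q}(i), this yields
\begin{equation}\label{eq:F3}
F(\gamma)\ge(1-O(\eta d^2))\bar a-\tfrac d2\log(1+q_+),\qquad q_+=O(\bar a^2+\bar a^{3/2}+\bar a/k).
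\end{equation}
If $\bar a=0$, then $a=0$ and $b>0$, and~\eqref{eq:F1} applies. If $0<\bar a\le d^{-3}$, then~\eqref{eq:F3} gives $F(\gamma)\ge\bar a/2$.

Suppose now that $\bar a>d^{-3}$, and put $m=\min\{\bar t,1-\bar t\}$. We have
\[
t-\bar t=\sum_j\theta_j(j/d-1)t_j=-\sum_j\theta_j(j/d-1)(1-t_j).
\]
Splitting these sums at $|j-d|=d^{2/3}$ shows that $|t-\bar t|\le d^{-1/3}m+d^{-20}$. By Lemma~\ref{lem:q}(ii), $q_+\le(1-t)^2+\xi$. If $1-\bar t<d^{-5}$, then $\frac d2q_+\le d^{-8}$, and~\eqref{eq:F3} gives $F(\gamma)>0$.

We may therefore assume that $m\ge d^{-5}$. Put $\alpha=1-\bar t$. By convexity and the data processing inequality for the event $x=x'$,
\[
\bar a\ge\alpha\log k-m\log(e/m)-O(1/k).
\]
Also $\bar a\le\log k$ and $\log k\ge\frac d2\log2$. So~\eqref{eq:F3} gives
\[
F(\gamma)\ge\tfrac d2\bigl(\alpha\log2-\log(1+\alpha^2)\bigr)-m\log(e/m)-O(d^{2/3}m).
\]
The function $\alpha\log2-\log(1+\alpha^2)$ is concave on $[0,1]$, vanishes at both ends, and exceeds $\frac1{10}$ at $\frac12$. It is therefore at least $m/5$, and $F(\gamma)\ge dm/10-O(d^{2/3}m)>0$.
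\end{proof}

\subsection{Near the diagonal}

\begin{lemma}\label{lem:diag}
If $\bar t<d^{-5}$ and $\Sigma_k\ge(1+\eps)\kappa$, then $F(\gamma)>0$.
\end{lemma}

\begin{proof}
Each $\gamma_j$ has both marginals equal to $\nu_j$. Expanding the divergences therefore gives $F(\gamma)=\Sigma(\nu)-\Psi$, where
\[
\Psi=\sum_j\theta_jH_j(S'\mid S)-\tfrac d2H_e(x',y'\mid x,y).
\]
By Lemma~\ref{lem:nu}(iii), $\Sigma(\nu)\ge\eps\kappa/2$. It suffices to prove that $\Psi\le o(\eps\kappa)$.

\emph{Reduction to one edge.} Write $y,y'$ for the first leaves of $S,S'$. Then
\[
H_j(S'\mid S)\le H_j(x'\mid x)-I_j(x';y_1,\dots,y_j\mid x)+jH_j(y'\mid x,x',y).
\]
For active $j$, apply Lemma~\ref{lem:tensor} to the law of $(y_1,\dots,y_j)$ given $(x,x')$, with $\mu=\nu_j(\cdot\mid x)$. This gives
\[
I_j(x';y_1,\dots,y_j\mid x)\ge(1-\eta)jI_j(x';y\mid x)\ge jI_j(x';y\mid x)-\eta dH_j(x'\mid x).
\]
For inactive $j$ the leaves of $S$ are independent given $x$, and the bound holds without the error term. Hence
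\[
H_j(S'\mid S)\le(1+\eta d)H_j(x'\mid x)+j\bigl(H_j(y,y'\mid x,x')-H_\pi(y\mid x)\bigr).
\]
Sum over $j$, using concavity of conditional entropy and the bound $H_j(x'\mid x)\le t_j\log(ek/t_j)$. By the symmetry of $\gamma_e$ we obtain
\begin{equation}\label{eq:Psi1}
\Psi\le(1+\eta d)\sum_j\theta_jt_j\log\frac{ek}{t_j}-\frac d2\,\mathcal I,
\qquad \mathcal I=I_e(x,x';y,y')-I_e(x;y).
\end{equation}

\emph{The cost of disagreement.} We have $\mathcal I=D(\gamma_e\|\varrho)$, where $\varrho$ is the law $\pi(x,y)A(x'\mid x)A(y'\mid y)$. Let $B$ and $B'$ be the indicators of $x'\ne x$ and $y'\ne y$. Let $\mathcal E$ be the event $M_{xy}=M_{x'y'}$, which has probability one under $\gamma_e$. Under $\varrho$, both $B$ and $B'$ have mean $t$. Since $\pi\le2p\otimes p$, and by~\eqref{eq:agree},
\[
\varrho(B=B'=1)\le2t^2,\qquad \varrho(B=1,B'=0,\mathcal E)\le(\tfrac12+\xi)t .
\]
The second bound also holds with $B$ and $B'$ exchanged. Let $u=-\log(\frac12+\xi)$, let $v\ge0$, and put $\psi=u(B+B')+vBB'$. Then
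\[
\ex_\varrho[e^\psi\one_{\mathcal E}]\le(1-2t+2t^2)+2t+8t^2e^v\le1+10t^2e^v .
\]
Put $\beta=\gamma_e(B=B'=1)$. The variational formula for divergence gives $\mathcal I\ge2ut+v\beta-10t^2e^v$. Substitute this in~\eqref{eq:Psi1}, and use $dt=\sum_j\theta_jjt_j$. With $\lambda_j'=k(\frac12+\xi)^j$, we get
\begin{equation}\label{eq:Psi2}
\Psi\le\sum_j\theta_jt_j\log\frac{e\lambda_j'}{t_j}+\eta d\,\bar t\log\frac{ek}{\bar t}-\frac{vd\beta}2+5dt^2e^v .
\end{equation}
Note that $\lambda'_j\le2\lambda_j$ for $j\le d$, that $\sum_j\theta_j\lambda_j'=O(\kappa)$, and that $t\le3\bar t+k^{-3}$.

First take $v=0$. If $\bar t\ge\kappa$, the second and fourth terms of~\eqref{eq:Psi2} are each at most $\bar t$. The log-sum inequality then gives $\Psi\le\bar t\log(C\kappa/\bar t)$ for an absolute constant $C$. So we are done unless $\bar t=O(\kappa)$, and in that case $t=O(\kappa)$ as well.

\emph{Using minimality.} Now take $e^v=k^{1/3}$. By~\eqref{eq:sizes}, the second and fourth terms of~\eqref{eq:Psi2} are $O(\eta d^2\kappa)$. If $S$ and $S'$ have the same leaves and signs but different centres, then one of them is not minimal. For active $j$, Lemma~\ref{lem:nu}(ii) therefore gives
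\[
t_j\le j\,\gamma_j(x\ne x',\,y\ne y')+4\delta\lambda_j .
\]
Thus $d\beta\ge\sum_{j\text{ active}}\theta_jt_j-8\delta\kappa$.

For $a\in[0,1]$ and $\lambda>0$ we have $a\log(e\lambda/a)\le\min\{\lambda,2\sqrt\lambda\}$. So the active terms of the sum in~\eqref{eq:Psi2}, together with $-vd\beta/2$, contribute at most
\[
\sum_{j\text{ active}}\theta_j\lambda'_je^{-v/2}+4v\delta\kappa=O(\eta\kappa).
\]
In the regular case this completes the proof.

In the Poisson case the inactive degrees remain. Those above $d$ contribute at most
\[
\sum_{j>d}\theta_j\lambda_j'=ke^{-d/2+d\xi}\,\pr[\Po(d/2+d\xi)>d]=e^{-\Omega(d)}\kappa .
\]
By~\eqref{eq:kappa}, $\theta_j\lambda_j=O(\kappa d^{-1/2})$ for every $j$. Hence the degrees below $d/2+\log^2d$ contribute at most
\[
O(\kappa d^{-1/2})\sum_{j<d/2+\log^2d}\min\{1,\lambda_j^{-1/2}\}=O(\kappa d^{-1/2}\log^2d).
\]
Both contributions are $o(\eps\kappa)$.
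\end{proof}

\section{Lower Bounds}\label{sec:lb}

In this section $T$ is an arbitrary tournament on $[k]$, and $\un$ is the uniform law on $[k]$. For $x\ne x'$ let
\[
W_{xx'}=\{y:M_{xy}=M_{x'y}\ne0\}.
\]
A star with centre $x$ is non-minimal exactly when all its leaves lie in $W_{xx'}$ for some $x'<x$. We first show that no tournament makes this much rarer than a random tournament does.

\begin{lemma}\label{lem:collide}
Let $j$ be active and let $U\subseteq[k]$ with $|U|\ge k/2$. Choose $y_1,\dots,y_j$ independently with law $\un$. Let $X$ be the number of $x\in U$ such that $y_1,\dots,y_j\in W_{xx'}$ for some $x'\in U$ with $x'<x$. Then
\[
\ex X\ge(1-O(d\eta))\,|U|^22^{-j-1}.
\]
\end{lemma}

\begin{proof}
Put $m=\lfloor1/\eta\rfloor$, $i=\lfloor\log_2(k/m)\rfloor$ and $\ell=j-i$. Then $2^\ell\ge m/\lambda_j\ge m^{40}$, so $1.1^\ell\ge m^4$.

Reveal $y_1,\dots,y_i$ and discard these colours from $U$. The remaining colours fall into at most $2^i$ classes according to the vector $(M_{xy_1},\dots,M_{xy_i})$. Cut the classes into blocks of size at most $m^2$, using at most $2^i+k/m^2\le2^i(1+2/m)$ blocks in all. We claim that, over the remaining $\ell$ choices, a block of size $b$ contributes at least
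\begin{equation}\label{eq:block}
2^{-\ell}\bigl(b^2/2-O(db)\bigr)
\end{equation}
to $X$ in expectation.

If some pair in the block has $\un(W_{xx'})\ge0.55$, the larger member of this pair contributes at least $0.55^\ell\ge2^{-\ell}m^4\ge2^{-\ell}b^2$. So assume that there is no such pair. Put $c_{xx'}=k^{-1}\sum_yM_{xy}M_{x'y}$. Then $\un(W_{xx'})=\frac12(1+c_{xx'}-2/k)$, so $c_{xx'}<0.11$ within the block. For three distinct members of the block,
\[
\un(W_{xx'}\cap W_{xx''})\le\tfrac14(1+c_{xx'}+c_{xx''}+c_{x'x''})<\tfrac13 .
\]
By the Bonferroni and Bernoulli inequalities, the block contributes at least
\[
2^{-\ell}\sum_{x'<x}\bigl(1+\ell(c_{xx'}-2/k)\bigr)-b^33^{-\ell},
\]
where the sum is over pairs in the block. The sum of the rows of $M$ indexed by the block has nonnegative squared norm, so $\sum_{x'<x}c_{xx'}\ge-b/2$. Also $b^33^{-\ell}\le b2^{-\ell}$. This proves~\eqref{eq:block}.

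Summing over the blocks and applying the Cauchy--Schwarz inequality,
\[
\ex X\ge2^{-\ell}\Bigl(\frac{(|U|-d)^2}{2^{i+1}(1+2/m)}-O(dk)\Bigr).
\]
The lemma follows because $2^i\le k/m$.
\end{proof}

\begin{lemma}\label{lem:first}
Suppose that $\Sigma_k\le(1-\eps)\kappa$. Then every profile $\gamma$ supported on minimal stars has $\Sigma(\gamma)<0$.
\end{lemma}

\begin{proof}
Under $\gamma_j$, let $p_j$ be the law of the centre and let $\mu_{j,x}$ be the law of a leaf given the centre $x$. Let $\hat p=\sum_j\hat\theta_jp_j$ and $\mu_x$ be the corresponding laws for $\gamma_e$. Conditional laws at null centres are taken to be $\un$. Put $\gamma_j^0(S)=p_j(x)\prod_i\mu_{j,x}(y_i)$. The chain rule gives
\begin{equation}\label{eq:decomp}
\Sigma(\gamma)=\log k-\tfrac d2\log2-\tfrac d2I_e(x;y)-\sum_j\theta_j\Delta_j,
\end{equation}
where
\[
\Delta_j=D(p_j\|\un)+j\sum_xp_j(x)D(\mu_{j,x}\|\mu_x)+D(\gamma_j\|\gamma_j^0).
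\]
Since $x\ne y$ under $\gamma_e$, we have $I_e(x;y)\ge-\log(1-\sum_x\hat p(x)^2)\ge-\log(1-1/k)$. Therefore
\begin{equation}\label{eq:deficit}
\Sigma(\gamma)\le\Sigma_k-\sum_j\theta_j\Delta_j .
\end{equation}

Suppose for a contradiction that $\Sigma(\gamma)\ge0$. Then $\sum_j\theta_j\Delta_j\le\kappa$. Also~\eqref{eq:decomp} gives $\frac d2I_e(x;y)\le\log(k/K)\le\kappa+d/k$, so $I_e(x;y)=O(\kappa)$. Pinsker's inequality and the Cauchy--Schwarz inequality now give
\[
\|\hat p-\un\|_1=O(\sqrt\kappa),\qquad \frac1k\sum_x\|\mu_x-\un\|_1=O(\sqrt\kappa).
\]

We claim that $\Delta_j\ge(1-O(d\eta))\lambda_j/2$ for every active $j$. We may assume that $\Delta_j\le\lambda_j$. Another application of Pinsker's inequality then gives
\[
\frac1k\sum_x\bigl(|kp_j(x)-1|+\|\mu_{j,x}-\un\|_1\bigr)=O(\sqrt{\lambda_*})\le\eta^2 .
\]
Let $U$ be the set of $x$ for which the summand is at most $\eta$. Then $|U|\ge(1-\eta)k$.

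For $x\in U$, let $E_x$ be the union of the cubes $W_{xx'}^{\,j}$ over those $x'\in U$ with $x'<x$ and $\un(W_{xx'})\ge\frac13$. If we fix all but one coordinate, the resulting section of $E_x$ is either empty or has $\un$-measure at least $\frac13$. Replacing $\un$ by $\mu_{j,x}$ one coordinate at a time, we obtain
\[
\mu_{j,x}^{\otimes j}(E_x)\ge(1-3\eta)^j\,\un^{\otimes j}(E_x).
\]
The pairs with $\un(W_{xx'})<\frac13$ contribute at most $k^23^{-j}\le\eta k^22^{-j}$ to the expectation in Lemma~\ref{lem:collide}. Since $\gamma_j$ is supported on minimal stars, that lemma gives
\[
D(\gamma_j\|\gamma_j^0)\ge-\log\gamma_j^0(\text{minimal})\ge\sum_{x\in U}p_j(x)\,\mu_{j,x}^{\otimes j}(E_x)\ge(1-O(d\eta))\lambda_j/2 .
\]
This proves the claim. Now~\eqref{eq:deficit} gives $\Sigma(\gamma)\le(1-\eps)\kappa-(1-O(d\eta))\kappa<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(a)]
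The number of tournaments on $[k]$ does not depend on $n$, so we may fix $T$. If a $T$-colouring exists, then one with the least sum of colours has a minimal star at every vertex.

At most $\exp(\sum_jn_jH(\gamma_j))$ star assignments have a given empirical distribution $(\gamma_j)$. Each comes from a $T$-colouring with probability $2^{-N/2}$ times~\eqref{eq:match}. For each $n$, take the empirical distribution on minimal stars that contributes most to the expected number of colourings. Every subsequence has a further subsequence with a limit profile $\gamma$. Along it, the expected number of $T$-colourings with only minimal stars is at most $\exp(n\Sigma(\gamma)+o(n))$; the bound $H(\gamma_j)\le(j+1)\log k$ justifies passing to the limit. By Lemma~\ref{lem:first} this expectation tends to zero.
\end{proof}

\section{Upper Bounds}\label{sec:ub}

\subsection{Laplace summation}

We need the constant factors in the first and second moments, and one lemma supplies both. Related calculations for other models appear in~\cite{GSVY,GJR10,KPW10}.

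In this subsection only, $\Gamma$ is any loopless graph on a finite set $\mathcal X$, with no isolated vertices, and $\pi$ is a symmetric law whose support is the set of ordered edges of $\Gamma$. We define $p$, $P$, $P_0$ and the Markov law from $\pi$ as before. Let the laws $\nu_j$ be positive on all stars and agree with the Markov law on the centre together with any two or fewer leaves. Give a homomorphism $\sigma$ from the underlying multigraph of $\vec{\mathcal C}(\bd)$ to $\Gamma$ the weight
\[
\wt(\sigma)=\prod_v\nu_{d_v}(S_v)\prod_{uv\text{ an edge}}\pi(\sigma(u),\sigma(v))^{-1}.
\]
Call a star assignment \emph{typical} if, for every $j$, each star $S$ of degree $j$ is used $n_j\nu_j(S)\pm n^{2/3}$ times.

\begin{lemma}\label{lem:laplace}
Suppose that $\hat d\,\|P_0\|<1$. Let $Z_\rho$ be the total weight of the homomorphisms with $\|z/N-\pi\|_1\le\rho$, and let $Z_{\rm typ}$ be the total weight of the typical ones. For every sufficiently small fixed $\rho>0$, both $\ex Z_\rho$ and $\ex Z_{\rm typ}$ tend to $\det(I-\hat dP_0)^{-1/2}$.
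\end{lemma}

\begin{proof}
Choose the stars $S_v$ independently with laws $\nu_{d_v}$, and let $\mathbf z$ be the resulting vector of type counts. By~\eqref{eq:match},
\begin{equation}\label{eq:EZ}
\ex Z_\rho=\sum_z\pr[\mathbf z=z]\,\Phi(z),\qquad
\Phi(z)=\frac{\prod_{\{x,y\}}z_{xy}!\,\pi(x,y)^{-z_{xy}}}{(N-1)!!},
\end{equation}
where the sum is over symmetric $z$ with $\|z/N-\pi\|_1\le\rho$. Write $z=\pi\cdot(N+\sqrt N\zeta)$. Then $\zeta$ lies in the space $L_0^2(\pi)$ of mean-zero functions, whose dimension we call $r$. By Stirling's formula, $\Phi(z)=(1+o(1))\Phi_Ne^{\|\zeta\|^2/4}$ for bounded $\zeta$, where $\Phi_N$ depends only on $N$ and $\pi$. Throughout the range of summation, $\Phi(z)=O(\Phi_Ne^{(1+O(\rho))\|\zeta\|^2/4})$.

\emph{The local limit.} On $L_0^2(\pi)$, let $\Pi$ be conditional expectation given the first coordinate. The assumption on pairs of leaves shows that the covariance operator of $\zeta$ tends to $V=I+\hat d\,\Pi$.

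Let $g=d$ in the regular case and $g=1$ in the Poisson case. Let $\Lambda$ be the lattice of integer vectors $z$ with sum zero such that $g$ divides $\sum_yz_{xy}$ for every $x$. It has index $\iota=g^{|\mathcal X|-1}$ among the integer vectors with sum zero. The count vectors of two stars of the same degree differ by an element of $\Lambda$. For stars of degree $g$ these differences generate $\Lambda$, as one sees by changing a leaf or the centre. A positive proportion of the vertices have degree $g$, and the degrees have bounded moments. So the lattice local limit theorem applies: uniformly on the coset of $\Lambda$ that contains $\mathbf z$,
\[
\pr[\mathbf z=z]=\iota\,c_\pi N^{-r/2}\Bigl(\det(V)^{-1/2}e^{-\langle\zeta,V^{-1}\zeta\rangle/2}+o(1)\Bigr),
\]
where $c_\pi$ depends only on $\pi$.

The vertices of degree $g$ also ensure that all point probabilities of $\mathbf z$ remain $O(N^{-r/2})$ after any bounded exponential tilt. Tilt by $V^{-1}\zeta/\sqrt N$ and expand the cumulant generating function to second order. This gives, throughout the range of summation,
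\[
\pr[\mathbf z=z]=O\bigl(N^{-r/2}e^{-(1-O(\rho)-o(1))\langle\zeta,V^{-1}\zeta\rangle/2}\bigr).
\]

Since $\|P_0\|<1$, the graph $\Gamma$ is connected and not bipartite. Any $x,x'$ are thus joined by a walk of even length. Alternating weights $\pm1$ along it give a symmetric integer vector with sum zero and row sums $\one_x-\one_{x'}$. Hence the symmetric integer vectors with sum zero meet every coset of $\Lambda$. The symmetric $z$ in the coset of $\mathbf z$ therefore have density $1/\iota$ among all symmetric $z$ with sum $N$, and this cancels the factor $\iota$ above.

\emph{The determinant.} Let $J$ exchange the two coordinates, and let $\Pi_\pm=(I\pm J)/2$. Let $V'$ be the compression of $2V^{-1}-I$ to the symmetric functions. The operator $\Pi_-+(2V^{-1}-I)\Pi_+$ is block triangular with determinant $\det V'$. Therefore
\[
\det V\det V'=\det\bigl(V\Pi_-+(2I-V)\Pi_+\bigr)=\det(I-\hat d\,\Pi J)=\det(I-\hat dP_0).
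\]
The last step uses that $\Pi J\Pi$ acts as $P_0$ on functions of the first coordinate. This determinant stays nonzero when $\hat d$ is decreased continuously to $0$, where $V'=I$. Hence $V'$ is positive definite.

For small $\rho$, the bounds above now allow dominated convergence in the Riemann sum~\eqref{eq:EZ}, whose Gaussian factor is $e^{-\langle\zeta,V'\zeta\rangle/4}$. We obtain
\[
\ex Z_\rho=(1+o(1))\,c_N(\det V\det V')^{-1/2},
\]
with $c_N$ depending only on $N$ and $\pi$. To find $c_N$, repeat the calculation for $N$ vertices of degree one, where $V=V'=I$. In that case the terms of~\eqref{eq:EZ} are the probabilities of a multinomial distribution, namely that of $N/2$ independent edges with law $\pi$. Their sum tends to $1$, so $c_N\to1$.

Finally, $Z_{\rm typ}\le Z_\rho$ for large $n$. By Hoeffding's inequality, the independent stars are atypical with probability at most $e^{-n^{1/4}}$. Requiring typicality thus changes each term of~\eqref{eq:EZ} with bounded $\zeta$ by a factor $1-o(1)$. So $\ex Z_{\rm typ}$ has the same limit.
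\end{proof}

\subsection{Second moment argument}

Return to the tournament $T$ and the laws $\pi$ and $\nu_j$ of Section~\ref{sec:tour}, and assume that $\Sigma_k\ge(1+\eps)\kappa$. Define
\[
Y=2^{N/2}\sum_\sigma\wt(\sigma),
\]
where the sum is over the typical $T$-colourings of $\vec{\mathcal C}(\bd)$.

\begin{lemma}\label{lem:second}
We have $\ex Y>0$ for large $n$, and
\[
\limsup_{n\to\infty}\frac{\ex Y^2}{(\ex Y)^2}\le\det(I-\hat dR)^{-1/2}=\exp\Bigl(\sum_{\ell\ge1}\frac{\hat d^{\,\ell}}{2\ell}\tr R^\ell\Bigr).
\]
\end{lemma}

\begin{proof}
A proper colouring of the underlying multigraph is a $T$-colouring for exactly one orientation. So $\ex Y=\ex Z_{\rm typ}$, with $\Gamma$ the complete graph on $[k]$. By Lemma~\ref{lem:laplace} and~\eqref{eq:norms}, $\ex Y\to\det(I-\hat dP_0)^{-1/2}$.

Two proper colourings $\sigma,\sigma'$ are $T$-colourings of a common orientation exactly when $(\sigma,\sigma')$ is a homomorphism to $T^{\otimes2}$, and that orientation is then unique. The weight of $(\sigma,\sigma')$ for the laws $\pi^{(2)}$ and $\nu_j^{(2)}$ is $2^{N/2}\wt(\sigma)\wt(\sigma')$. Hence $\ex Y^2$ is the expected total weight of the homomorphisms to $T^{\otimes2}$ whose two coordinates are typical.

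Split $L^2(p\otimes p)$ according to whether a function is constant or has mean zero in each variable. Apart from the constants, $P^{(2)}$ acts as two copies of $P_0$ and one copy of $R$. So Lemma~\ref{lem:laplace} applies. For small $\rho$, the homomorphisms with $\|z/N-\pi^{(2)}\|_1\le\rho$ contribute at most
\[
\det(I-\hat dP_0)^{-1}\det(I-\hat dR)^{-1/2}+o(1).
\]

Now consider the other homomorphisms. By~\eqref{eq:match}, those with a given empirical distribution $(\gamma_j)$ contribute at most
\[
\exp\Bigl(-\sum_jn_jD(\gamma_j\|\nu_j^{(2)})+\frac N2D(z/N\|\pi^{(2)})+O(\log n)\Bigr).
\]
For each $n$ take the largest of these $e^{o(n)}$ terms, and pass to a subsequence with a limit profile $\gamma$. By typicality each $\gamma_j$ is a coupling of $\nu_j$ with itself, and $\|\gamma_e-\pi^{(2)}\|_1\ge\rho$. By Fatou's lemma the total contribution is at most $\exp(-nF(\gamma)+o(n))$, which tends to zero by Proposition~\ref{prop:opt}. The series for the determinant converges by~\eqref{eq:norms}.
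\end{proof}

\subsection{Small subgraph conditioning}

We use the following consequence of Janson's form of the method.

\begin{theorem}[{\cite[Theorem 1]{Ja95}; see also \cite[Theorem 4.1]{Wo99}}]\label{thm:ssc}
Let $\mu_i>0$ and $\omega_i\ge-1$ for $i\ge1$, with $\sum_i\mu_i\omega_i^2<\infty$ and with $\omega_i>-1$ outside a finite set $L$. For each $n$, let $X_1,X_2,\dots$ be nonnegative integer random variables, and let $Y\ge0$ be a random variable with $\ex Y>0$. Suppose that
\begin{enumerate}[(i)]
\item the $X_i$ converge jointly to independent Poisson variables with means $\mu_i$;
\item under the measure with density $Y/\ex Y$, they converge jointly to independent Poisson variables with means $\mu_i(1+\omega_i)$;
\item $\limsup\ex Y^2/(\ex Y)^2\le\exp(\sum_i\mu_i\omega_i^2)$.
\end{enumerate}
Then $\pr[Y=0\text{ and }X_i=0\text{ for all }i\in L]\to0$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:main}(b)]
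Let the $X_i$ count the oriented cycles of each isomorphism type, including those of lengths one and two. A cycle of length $\ell$ with a starting point and a direction of traversal has a sign pattern $s\in\{\pm1\}^\ell$. The usual factorial moment calculation for the configuration model gives (i), where each pattern contributes $2^{-\ell}\hat d^{\,\ell}/(2\ell)$ to the mean of its type.

The measure with density $Y/\ex Y$ can be generated in two steps. First choose a typical star assignment with symmetric $z$, with the appropriate probability. Then match the half-edges of type $(x,y)$ uniformly with those of type $(y,x)$, and orient the edges as in $T$.

Fix any such assignment. It has $(1+o(1))N\pi(x,y)$ half-edges of type $(x,y)$. By typicality and Lemma~\ref{lem:nu}(i), it has $(1+o(1))N\hat d\,p(x)P(x,y)P(x,y')$ ordered pairs of distinct half-edges at a common vertex with types $(x,y)$ and $(x,y')$. Consider cycles with a starting point and a direction whose successive colours are $x_1,\dots,x_\ell$. Their expected number tends to
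\[
\prod_{i=1}^\ell\frac{\hat d\,p(x_i)P(x_i,x_{i-1})P(x_i,x_{i+1})}{\pi(x_i,x_{i+1})}=\hat d^{\,\ell}\prod_{i=1}^\ell P(x_i,x_{i+1}),
\]
with indices taken modulo $\ell$. Joint factorial moments factorize in the same way, because a union of distinct overlapping cycles has more edges than vertices and so has expected count $o(1)$. These estimates are uniform over the assignment. Since $(P+sQ)(x,y)=2P(x,y)\one_{M_{xy}=s}$ for a sign $s$, condition (ii) holds with
\[
1+\omega_s=\tr\prod_{i=1}^\ell(P+s_iQ),\qquad\text{that is,}\qquad \omega_s=\tr\prod_{i=1}^\ell(P_0+s_iQ).
\]
Averaging the square of the last trace over the signs gives $2^{-\ell}\sum_s\omega_s^2=\tr R^\ell$. Thus
\[
\sum_i\mu_i\omega_i^2=\sum_{\ell\ge1}\frac{\hat d^{\,\ell}}{2\ell}\tr R^\ell<\infty,
\]
and (iii) is Lemma~\ref{lem:second}.

Every oriented cycle of length $\ell\ge3$ has a $T$-colouring. Indeed, colour a path through $\ell-1$ of its vertices so that the two ends get different colours, and then colour the last vertex using~\eqref{eq:agree}. So $\omega_s>-1$ for $\ell\ge3$, and we may take $L$ to be the set of types of length at most two. By Theorem~\ref{thm:ssc}, a.a.s.\ either $Y>0$ or the underlying multigraph is not simple.
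\end{proof}

\section{Proofs of Main Theorems}\label{sec:main}

For admissible $\bd$, the configuration is simple with probability tending to $e^{-\hat d/2-\hat d^2/4}>0$. Conditioned on being simple, it is a uniformly random graph with degrees $\bd$, oriented at random. Proposition~\ref{prop:main} therefore applies to $\vec{\mathcal G}(n,d)$.

It applies to $\vec{\mathcal G}(n,p=\frac dn)$ as well. Given its degree sequence, this graph is uniform. Moreover $n_j/n\to\theta_j$ and $n^{-1}\sum_ve^{td_v}\to\sum_j\theta_je^{tj}$ in probability, for all $j$ and $t$. So every subsequence has a further subsequence along which the degree sequences are almost surely admissible, and bounded convergence transfers the conclusion.

To round correctly when $d$ is odd, we need a special case of Ridout's theorem.

\begin{theorem}[Ridout~\cite{Ri57}]\label{thm:ridout}
For every $c>0$ there are only finitely many integers $h\ge0$ such that $2^h\sqrt2$ is within $2^{-ch}$ of an integer.
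\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $k=K+\tau$ with $0\le\tau\le d$. Then
\[
\Sigma_k=\frac{\tau-d/2}{K}+O(d^2/K^2),\qquad \kappa=\frac{1+O(d/K)}{2K},
\]
and so $\Sigma_k/\kappa=2\tau-d+O(d^2/K)$. By Proposition~\ref{prop:main}, a.a.s.\ there is an oriented $k$-colouring if $\tau\ge(d+1)/2+\eps$, and there is none if $\tau\le(d+1)/2-\eps$.

It remains to check that $K+(d+1)/2$ is at distance at least $\eps=2^{-d/100}$ from every integer. For even $d$ the distance is $\frac12$. For $d=2h+1$ it is the distance from $2^h\sqrt2$ to the nearest integer. By Theorem~\ref{thm:ridout} this exceeds $2^{-h/100}>\eps$ when $d$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
Let $k=K+c(4/e)^{d/2}=K(1+c(2/e)^{d/2})$ with $0\le c\le1$. By the definition of $\Sigma_k$ and by~\eqref{eq:kappa},
\[
\Sigma_k=(c+o(\eps))(2/e)^{d/2},\qquad \kappa=(\tfrac14+o(\eps))(2/e)^{d/2}.
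\]
Take the integers $k$ nearest to $K+(\frac14\pm\frac\eps2)(4/e)^{d/2}$. For these, $\Sigma_k/\kappa=1\pm2\eps+o(\eps)$. The theorem follows from Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The two theorems cover all $d$ above some $d_0$. For smaller $d$, use the bound $2d^22^d$ of~\cite{KSZ97} in the regular model, and monotonicity in the edge probability in the binomial model.
\end{proof}

\section{Further Discussion}\label{sec:disc}

\subsection{Small degrees}

Theorem~\ref{thm:reg} needs some lower bound on $d$, since $\chio(\vec{\mathcal G}(n,2))$ takes each of the values $4$ and $5$ with probability bounded away from zero~\cite{GN}. We have not tried to find the least degree from which the formula holds, and our estimates do not determine $\chio$ for small $d\ge3$.

The only ineffective step in the proof is the use of Ridout's theorem for odd $d$. Without it, the proof gives the formula for all even $d$ beyond a computable bound. It does the same for odd $d$ unless $2^{d/2}$ is within $2^{-d/100}$ of an integer, in which case it gives two consecutive values.

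\subsection{The binomial model}

The two models have the same leading term, but their second terms differ by an exponential factor. By~\eqref{eq:kappa}, the term $\frac14(4/e)^{d/2}$ comes from vertices whose degree exceeds $d/2$ by an amount of order $\sqrt d$. These vertices are rare, but they are far more likely than typical vertices to have a second available colour. Theorem~\ref{thm:bin} does not give the exact value of $\chio(\vec{\mathcal G}(n,p=\frac dn))$, and we leave open whether it is concentrated on a bounded number of values independent of $d$.

\end{document}
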